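\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sine}{\mathsf{Sine}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of the fusion asymptotics for $\Sine_\beta$]
{A short proof of the critical and subcritical\\ fusion asymptotics for $\Sine_\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang determined the first correction to the Vandermonde law for $m$ merging points of the $\Sine_\beta$ process when $m\beta\le1$. His proof uses the Hua--Pickrell stochastic zeta function and the moment estimates of Assiotis and Najnudel. We give an elementary proof that uses neither. We differentiate the correlation functions of the circular ensemble along a dilation and apply the resulting identity twice. The only facts quoted from random matrix theory are the Morris integral and the convergence in law of the circular ensemble to $\Sine_\beta$. The proof also improves the subcritical remainder from $o(|\varepsilon|^{1+m\beta})$ to $O(\varepsilon^2)$ and describes the transition at $m\beta=1$.
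\end{abstract}
\maketitle

\section{Introduction}

Let $\beta>0$ and $m\ge2$. Let $\rho^{(m)}_\beta$ be the continuous version of the $m$-point correlation function of the $\Sine_\beta$ process \cite{VV09} with intensity $1/(2\pi)$. It has the form
\begin{equation}\label{eq:R}
 \rho^{(m)}_\beta(y)=C^{(m)}_\beta\prod_{i<j}|y_i-y_j|^\beta\,R(y),
 \qquad R\text{ continuous},\quad R(0)=1 .
\end{equation}
This is due to Assiotis and Najnudel \cite{AN} and is proved again below. It determines both $C_\beta^{(m)}$ and $R$. The quantity $R_{\beta,m}(\varepsilon;a)$ of \cite{F} is $R(\varepsilon a)$.

For $y\in\R^k$ put $\|y\|=\max_j|y_j|$, $\bar y=\frac1k\sum_jy_j$ and $V(y)=\sum_{i<j}(y_i-y_j)^2$. Call $y$ \emph{centered} if $\bar y=0$. A scalar is added to a vector coordinatewise. Define
\[
 P_y(x)=\prod_{j=1}^k|x-y_j|^\beta,\qquad
 D_y(x)=\frac1k\sum_{j=1}^k|x-y_j|^{k\beta}-P_y(x),
\]
and
\[
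 \kappa_k=\frac{(\beta/2)^{k\beta}\,\Gamma(1+\beta/2)\,\Gamma(1+k\beta/2)^2}
 {2\pi\,\Gamma(1+k\beta)\,\Gamma(1+(k+\frac12)\beta)} .
\]

\begin{theorem}\label{thm:main}
Let $a\in\R^m$ have distinct entries, and let $\varepsilon\to0$.
\begin{enumerate}
\item[(a)] If $m\beta<1$, then $\mathcal J(a)=\int_\R D_a(u)\dd u$ converges absolutely and is strictly positive. It satisfies $\mathcal J(ca+s)=|c|^{1+m\beta}\mathcal J(a)$ for real $s$ and $c\ne0$, and
\[
 R(\varepsilon a)=1-\kappa_m\,\mathcal J(a)\,|\varepsilon|^{1+m\beta}+O(\varepsilon^2).
\]
\item[(b)] If $m\beta=1$, then
\[
 R(\varepsilon a)=1-\frac{V(a)}{8m^2(2m+1)}\,\varepsilon^2\log\frac1{|\varepsilon|}+O(\varepsilon^2).
\]
\end{enumerate}
The remainders are uniform for $a$ in bounded sets.
\end{theorem}

Both parts follow by calculus from one estimate, which holds for every $\beta$.

\begin{theorem}\label{thm:uniform}
The factorization \eqref{eq:R} holds with $C^{(m)}_\beta=\kappa_0\kappa_1\cdots\kappa_{m-1}$ and a translation-invariant $R$. For centered $y\in\R^m$ with $\|y\|\le\frac12$,
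\begin{equation}\label{eq:uniform}
 R(y)=1-\kappa_m\int_{-1}^1D_y(x)\dd x+O(\|y\|^2),
\end{equation}
uniformly for $\beta$ in compact subsets of $(0,\infty)$.
\end{theorem}

\subsection*{Previous results}
Qu and Valk\'o \cite{QV} asked for the short-distance behavior of the pair correlation. Assiotis and Najnudel \cite{AN} found the leading order for all $m$ by expressing $R$ as a moment of the stochastic zeta function of Li and Valk\'o \cite{LV}. Fang computed the $\varepsilon^2$ term for $m\beta>1$ in \cite{F2} and the $\varepsilon^4$ term for $m\beta>3$ in \cite{F4}.

Theorem~\ref{thm:main}, with remainder $o(|\varepsilon|^{1+m\beta})$ in (a), is the main theorem of Fang \cite{F}. His is the only earlier proof we know. It interpolates between two circular Jacobi weights and passes to an identity whose kernel is a stochastic-zeta expectation. It needs the correlation formula of \cite{AN}, the almost sure convergence of characteristic polynomials from \cite{LV}, and a case of the main moment bound of \cite{AN}, which is proved with random orthogonal polynomials. From these it derives moment bounds for suprema of random entire functions and their derivatives.

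\subsection*{What is new}
Our proof uses none of these tools, and no lemma of \cite{AN} or \cite{F}. Let $F_k$ be the analogue of $R$ for $k$ points of the $N$-particle circular ensemble. Differentiating $t\mapsto F_k(ty)$ expresses $F_k-1$, up to $O(\|y\|^2)$, as the integral over $[-1,1]$ of an explicit kernel against $F_{k+1}$. We use this identity twice:
\[
 0\le F_{m+2}\le1
 \quad\Longrightarrow\quad F_{m+1}(y)=1+O(\|y\|)
 \quad\Longrightarrow\quad \text{\eqref{eq:uniform} for }F_m .
\]
The particles outside $[-1,1]$, for which \cite{F} needs moment decay, are handled by the deterministic inequality \eqref{eq:shift}.

The $O(\varepsilon^2)$ remainder in (a) and the uniformity in $\beta$ are also new. The latter gives the transition formula asked for in \cite[Section 8]{F}; see Corollary~\ref{cor:window}.

Several ingredients are borrowed, and all are proved here. The identity is the radial part of the classical Born--Green--Yvon hierarchy; see \cite{Martin}. Centering the profile, selecting one particle, the bound from rotation invariance and the expansion of $D_a$ all appear in \cite{F}. Subharmonicity is used to bound moments off the real axis in \cite{AN}.

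\subsection*{Quoted results}
We use two standard facts. Both also underlie the earlier proof.

\smallskip\noindent
(I) \emph{Convergence in law} \cite{KS,Nakano,VV17}. Let $(\vartheta_1,\dots,\vartheta_N)\in[-\pi,\pi)^N$ have density proportional to $\prod_{p<q}|e^{\ii\vartheta_p}-e^{\ii\vartheta_q}|^\beta$. Then $\sum_p\delta_{N\vartheta_p}$ converges in law to $\Sine_\beta$ in the vague topology.

\smallskip\noindent
(II) \emph{The Morris integral} \cite[Chapter 4]{Forrester}. Put $g_j=\Gamma(1+j\beta/2)$. For integers $k,n\ge0$,
\[
 \int_{[-\pi,\pi)^n}\prod_{p}|1-e^{\ii\vartheta_p}|^{k\beta}
 \prod_{p<q}|e^{\ii\vartheta_p}-e^{\ii\vartheta_q}|^\beta\,\frac{\mathrm d\vartheta}{(2\pi)^n}
 =\prod_{j=0}^{n-1}\frac{g_{2k+j}\,g_{j+1}}{g_{k+j}^2\,g_1}.
\]

\section{The circular ensemble}\label{sec:finite}

In Sections~\ref{sec:finite}--\ref{sec:limit}, the constants $C$ and the implied constants depend only on the number of marked points ($k$ or $m$) and on a compact subset of $(0,\infty)$ containing $\beta$. They never depend on $N$.

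Let $d(x)=|2N\sin(x/2N)|$, so that $d(x)\le|x|$. Mark $k$ of the $N$ particles, and call the other $n=N-k$ particles $\theta_1,\dots,\theta_n\in[-\pi N,\pi N)$. For $z\in\mathbb C$ and $y\in\R^k$ set
\[
 X(z)=\prod_{p=1}^n2N\sin\frac{z-\theta_p}{2N},\qquad
 W_y=\prod_{j=1}^k|X(y_j)|^\beta,\qquad
 Z_k(y)=\int W_y\dd\nu_n,
\]
where $\mathrm d\nu_n=\frac1{n!}\prod_{p<q}d(\theta_p-\theta_q)^\beta\dd\theta$. Empty products and integrals equal $1$. Define
\[
 \av{f}=\frac1{Z_k(0)}\int f\dd\nu_n,\qquad
 F_k(y)=\av{W_y},\qquad
 \kappa_{k,N}=\frac{Z_{k+1}(0)}{Z_k(0)} .
\]
The measure $\nu_n$ is invariant under rotations of the circle $\R/2\pi N\mathbb Z$. Hence, for real $s$,
\begin{equation}\label{eq:rot}
 F_k(y+s)=F_k(y),\qquad \av{|X(s)|^{k\beta}}=F_k(0)=1 .
\end{equation}
By definition, the $k$-point correlation function of the rescaled ensemble in (I) is
\begin{equation}\label{eq:rhoN}
 \rho_N^{(k)}(y)=\prod_{i<j}d(y_i-y_j)^\beta\,\frac{Z_k(y)}{Z_0}
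 =\kappa_{0,N}\cdots\kappa_{k-1,N}\prod_{i<j}d(y_i-y_j)^\beta\,F_k(y).
\end{equation}

The number $Z_k(0)$ is the integral in (II) multiplied by $\frac{(2\pi N)^n}{n!}N^{\beta\binom N2-\beta\binom k2}$. In the ratio $\kappa_{k,N}$ the products telescope, and Stirling's formula gives
\begin{equation}\label{eq:kappa}
 \kappa_{k,N}=\frac{N-k}{2\pi N}\cdot\frac{g_{N+k}}{N^{k\beta}g_{N-k}}\cdot
 \frac{g_1\,g_k^2}{g_{2k}\,g_{2k+1}}\longrightarrow\kappa_k
 \qquad(N\to\infty),
\end{equation}
locally uniformly in $\beta$. In particular $\kappa_{k,N}\le C$.

By symmetry, a sum over the unmarked particles amounts to marking one more particle. Thus, for $k<N$ and measurable $\varphi\ge0$,
\begin{equation}\label{eq:select}
 \Big\langle W_y\sum_{p:\,|\theta_p|\le1}\varphi(\theta_p)\Big\rangle
 =\kappa_{k,N}\int_{-1}^1\varphi(x)P_y(x)\,G(y,x)\dd x,
\end{equation}
where
\[
 G(y,x)=F_{k+1}(y_1,\dots,y_k,x)\prod_{j=1}^k\Big(\frac{d(x-y_j)}{|x-y_j|}\Big)^{\beta}.
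\]

Let $\Lambda=\{\theta_p+2\pi N\ell:1\le p\le n,\ \ell\in\mathbb Z\}$ be the zeros of $X$, counted with multiplicity. Its points in $[-1,1]$ are the $\theta_p$ summed over in \eqref{eq:select}. The other zeros will enter only through
\[
 S=\sum_{\lambda\in\Lambda,\ |\lambda|>1}\lambda^{-2}.
\]

\begin{lemma}\label{lem:bounds}
Let $1\le k\le N$. Then $0\le F_k\le1$ on $\R^k$, and $\av{W_yS}\le C$ for $\|y\|\le1$. In particular, $0\le G\le1$.
\end{lemma}

\begin{proof}
Put $\alpha=k\beta$. The arithmetic--geometric mean inequality gives $W_y\le\frac1k\sum_j|X(y_j)|^\alpha$, so $F_k\le1$ by \eqref{eq:rot}.

If $s\in[-1,1]$ and $|\lambda|>1$, then $1+(s-\lambda)^{-2}\ge1+\frac1{4\lambda^2}\ge\exp\frac1{5\lambda^2}$. For $s\notin\Lambda$, Euler's product for the sine therefore gives
\begin{equation}\label{eq:shift}
 |X(s+\ii)|=|X(s)|\prod_{\lambda\in\Lambda}\Big(1+\frac1{(s-\lambda)^2}\Big)^{1/2}
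 \ge|X(s)|\,e^{S/10}.
\end{equation}
For $s\in\Lambda$ the inequality between the outer terms is trivial. Consequently
\begin{equation}\label{eq:WS}
 \frac\alpha{10}\,W_yS\le W_y\,e^{\alpha S/10}\le\prod_j|X(y_j+\ii)|^\beta
 \le\frac1k\sum_j|X(y_j+\ii)|^\alpha .
\end{equation}
Now $|X(z)|=e^{n\operatorname{Im}z/(2N)}|Q(e^{\ii z/N})|$, where $Q(w)=N^n\prod_p(w-e^{\ii\theta_p/N})$. The function $w\mapsto\av{|Q(w)|^\alpha}$ is continuous and subharmonic. By \eqref{eq:rot} it equals $1$ on the unit circle, so it is at most $1$ in the disk. Hence $\av{|X(s+\ii)|^\alpha}\le e^{\alpha/2}$ for real $s$, and \eqref{eq:WS} yields $\av{W_yS}\le10e^{\alpha/2}/\alpha$.
\end{proof}

\section{One identity, used twice}\label{sec:core}

\begin{proposition}\label{prop:finite}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] If $N\ge k+1$, then $0\le1-F_k(y)\le C\|y\|$ for all $y\in\R^k$.
\item[(ii)] If $N\ge k+2$ and $y$ is centered with $\|y\|\le\frac12$, then
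\[
 F_k(y)=1-\kappa_{k,N}\int_{-1}^1D_y(x)\dd x+O(\|y\|^2).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\alpha=k\beta$. Let $y$ be centered with $0<r=\|y\|\le\frac12$, and let $t\in[0,1]$.

\smallskip\noindent\emph{The kernel.}
Since $\sum_jy_j=0$,
\[
 \varphi_t(x):=\partial_t\log P_{ty}(x)=\beta\sum_j\frac{y_j}{ty_j-x}
 =-\beta t\sum_j\frac{y_j^2}{x(x-ty_j)} .
\]
Hence
\begin{equation}\label{eq:phi}
 |\varphi_t(x)|\le2\alpha r^2/x^2\qquad(|x|\ge2r).
\end{equation}
We claim that for all real $x$,
\begin{equation}\label{eq:var}
 \int_0^1|\partial_tP_{ty}(x)|\dd t\le Cr^2(|x|+r)^{\alpha-2}.
\end{equation}
We have $0\le P_{ty}(x)\le(|x|+r)^\alpha$, so for $|x|\ge2r$ the claim follows from \eqref{eq:phi}. For $|x|<2r$, note that $t\mapsto P_{ty}(x)$ is a power of the modulus of a real polynomial of degree at most $k$. It has at most $2k$ intervals of monotonicity, so its variation is at most $2k(|x|+r)^\alpha\le18kr^2(|x|+r)^{\alpha-2}$.

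\smallskip\noindent\emph{The identity.}
Fix $\theta$ with $X(0)\neq0$. The function $t\mapsto W_{ty}$ is a positive power of the modulus of a nonzero real-analytic function, so it is absolutely continuous on $[0,1]$. The partial fraction expansion of the cotangent gives $X'(s)/X(s)=\sum_{\lambda\in\Lambda}(s-\lambda)^{-1}$, summed symmetrically. Therefore
\[
 W_y-W_0=\int_0^1W_{ty}\sum_{\lambda\in\Lambda}\varphi_t(\lambda)\dd t .
\]
Apply $\av{\cdot}$. By \eqref{eq:phi} and Lemma~\ref{lem:bounds}, the zeros with $|\lambda|>1$ contribute at most $2\alpha r^2\int_0^1\av{W_{ty}S}\dd t\le Cr^2$ in absolute value. For the zeros in $[-1,1]$ use \eqref{eq:select} and $\varphi_tP_{ty}=\partial_tP_{ty}$. This gives
\begin{equation}\label{eq:key}
 F_k(y)-1=\kappa_{k,N}\int_{-1}^1\int_0^1\partial_tP_{ty}(x)\;G(ty,x)\dd t\dd x+O(r^2).
\end{equation}
Fubini's theorem applies because the same computation with $|\varphi_t|$ gives a finite result, by \eqref{eq:var} and $0\le G\le1$.

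\smallskip\noindent\emph{First use.}
Insert $0\le G\le1$ and \eqref{eq:var} in \eqref{eq:key}. Since $(|x|+r)^\alpha\le2^\alpha$ on $[-1,1]$,
\[
 1-F_k(y)\le Cr^2\int_{-1}^1\frac{\mathrm dx}{(|x|+r)^2}+Cr^2\le Cr .
\]
The bound $1-F_k(y)\le Cr$ is trivial for $r=0$ and for $r>\frac12$. For general $y$, use $F_k(y)=F_k(y-\bar y)$ and $\|y-\bar y\|\le2\|y\|$. This proves (i) for every $k$.

\smallskip\noindent\emph{Second use.}
Part (i) for $k+1$ points, together with $1-u^2/24\le d(u)/|u|\le1$, shows that
\[
 |G(ty,x)-1|\le C(|x|+r)\qquad(|x|\le1).
\]
By \eqref{eq:var}, replacing $G$ by $1$ in \eqref{eq:key} therefore costs at most
\[
 Cr^2\int_{-1}^1(|x|+r)^{\alpha-1}\dd x\le Cr^2,
\]
because $\alpha>0$. The $t$-integral can then be evaluated:
\[
 F_k(y)-1=\kappa_{k,N}\int_{-1}^1\big(P_y(x)-|x|^\alpha\big)\dd x+O(r^2).
\]
Finally, $|x|^\alpha$ may be replaced by $\frac1k\sum_j|x-y_j|^\alpha$, since
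\[
 \int_{-1}^1\big(|x-y_j|^\alpha-|x|^\alpha\big)\dd x
 =\frac{(1+y_j)^{\alpha+1}+(1-y_j)^{\alpha+1}-2}{\alpha+1}=O(r^2).
\]
This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:limit}

It remains to let $N\to\infty$. Take $k=m$. We first check that the functions $F_m$ are equicontinuous as $N$ varies. Put $U_s=|X(s)|^\beta$, so that $\av{U_s^m}=1$. For $u,v\ge0$ we have $|u-v|^m\le(u-v)(u^{m-1}-v^{m-1})$. Hence, by Proposition~\ref{prop:finite}(i) and translation invariance,
\[
 \av{|U_s-U_{s'}|^m}\le2-F_m(s,s',\dots,s')-F_m(s',s,\dots,s)\le C|s-s'| .
\]
Change the factors of $W_y=\prod_jU_{y_j}$ one at a time and apply H\"older's inequality. This gives $|F_m(y)-F_m(y')|\le C\|y-y'\|^{1/m}$.

Fix $\beta$. By the Arzel\`a--Ascoli theorem, $F_m$ converges locally uniformly along a subsequence. The limit $R$ is continuous and translation invariant, and $R(0)=1$. By Proposition~\ref{prop:finite}(ii) and \eqref{eq:kappa}, it satisfies \eqref{eq:uniform} with the same implied constant. By \eqref{eq:rhoN}, along this subsequence,
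\begin{equation}\label{eq:limit}
 \rho_N^{(m)}(y)\longrightarrow\kappa_0\cdots\kappa_{m-1}\prod_{i<j}|y_i-y_j|^\beta\,R(y)
 \qquad\text{locally uniformly.}
\end{equation}

For every $k$, \eqref{eq:rhoN} and $F_k\le1$ bound $\rho_N^{(k)}$ on compact sets, uniformly in $N$. So every moment of the number of particles in a fixed compact interval is bounded in $N$. For $f\in C_c(\R^m)$, the sum of $f$ over ordered $m$-tuples of distinct particles is thus uniformly integrable. By (I), its expectation $\int f\rho_N^{(m)}$ converges to the corresponding expectation for $\Sine_\beta$. The right side of \eqref{eq:limit} is therefore the continuous version of $\rho^{(m)}_\beta$. \qed

\section{Proof of Theorem \ref{thm:main}}

Put $\alpha=m\beta$ and $b=a-\bar a$, so that $\sum_jb_j^2=V(a)/m$. Let $\|b\|\le M$ with $M\ge1$, and let $0<|\varepsilon|\le1/(2M)$. Implied constants may now depend on $M$. Apply \eqref{eq:uniform} to $y=\varepsilon b$ and substitute $x=\varepsilon u$:
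\begin{equation}\label{eq:scaled}
 R(\varepsilon a)=1-\kappa_m|\varepsilon|^{1+\alpha}\int_{|u|\le1/|\varepsilon|}D_b(u)\dd u+O(\varepsilon^2).
\end{equation}
For $|u|\ge2M$, expand in powers of $b_j/u$. The linear terms vanish because $b$ is centered, so
\begin{equation}\label{eq:tail}
\begin{aligned}
 D_b(u)&=|u|^{\alpha-2}\Big(\frac{\alpha(\alpha-1)}{2m}+\frac\beta2\Big)\sum_jb_j^2+O(|u|^{\alpha-3})\\
 &=\frac{\beta^2V(a)}2\,|u|^{\alpha-2}+O(|u|^{\alpha-3}).
\end{aligned}
\end{equation}
For $|u|\le2M$ we have $D_b(u)=O(1)$.

\smallskip
(a) Let $\alpha<1$. By \eqref{eq:tail}, $D_b$ is integrable, and so is its translate $D_a$. The function $D_a$ is continuous, and it is nonnegative by the arithmetic--geometric mean inequality. Since $D_a(a_1)>0$, we get $\mathcal J(a)>0$. The scaling rule follows from $D_{ca+s}(cu+s)=|c|^\alpha D_a(u)$. By \eqref{eq:tail}, the integral in \eqref{eq:scaled} equals $\mathcal J(a)+O(|\varepsilon|^{1-\alpha})$ for fixed $\beta$. This proves (a).

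\smallskip
(b) Let $\alpha=1$. By \eqref{eq:tail}, the integral in \eqref{eq:scaled} equals $m^{-2}V(a)\log(1/|\varepsilon|)+O(1)$. Moreover,
\[
 \kappa_m=\frac{(\beta/2)\,\Gamma(1+\beta/2)\,\Gamma(3/2)^2}{2\pi\,\Gamma(2+\beta/2)}
 =\frac{\beta}{8(2+\beta)}=\frac1{8(2m+1)} .
\]
This proves (b). \qed

\medskip
Since \eqref{eq:scaled} and \eqref{eq:tail} are locally uniform in $\beta$, we may also let $\beta$ vary with $\varepsilon$.

\begin{corollary}[The transition window]\label{cor:window}
Put $L=\log(1/|\varepsilon|)$ and $\tau=(m\beta-1)L$. As $\varepsilon\to0$, uniformly for bounded $\tau$ and bounded $a$,
\[
 R(\varepsilon a)=1-\frac{V(a)}{8m^2(2m+1)}\cdot\frac{1-e^{-\tau}}{\tau}\,\varepsilon^2L+O(\varepsilon^2),
\]
where $(1-e^{-\tau})/\tau$ is read as $1$ at $\tau=0$.
\end{corollary}

\begin{proof}
For small $\varepsilon$ we have $\frac12\le\alpha\le\frac32$. By \eqref{eq:tail}, the integral in \eqref{eq:scaled} is
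\[
 \beta^2V(a)\int_1^{1/|\varepsilon|}u^{\alpha-2}\dd u+O(1)
 =\beta^2V(a)\,L\,\frac{e^\tau-1}\tau+O(1).
\]
Also $|\varepsilon|^{1+\alpha}=\varepsilon^2e^{-\tau}$. Finally, $\kappa_m$ is smooth in $\beta$ and $\beta=1/m+O(1/L)$, so $\beta^2\kappa_m=\frac1{8m^2(2m+1)}+O(1/L)$.
\end{proof}

\end{document}
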